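\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\rf}[1]{$^{(#1)}$}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\Vin}{V_{\rm in}}
\newcommand{\Vout}{V_{\rm out}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\ton}{\tau_{\rm on}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\begin{center}
{\large THE LORENTZ-DIRAC PARADOX AND THE LEAST\\ PRE-ACCELERATION OF A POINT CHARGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip
\begin{center}
ABSTRACT
\end{center}
\noindent The Lorentz-Dirac equation conserves energy and momentum, but its physical solutions accelerate infinitely long before a force is applied. We determine how much of this pre-acceleration can be removed while the charge keeps its Li\'enard-Wiechert field. Whatever the law of motion, the conservation laws make the charge anticipate a short pulse by a proper time of at least $2\tau_0$, less the duration of the pulse, where $\tau_0=2q^2/3mc^3$. For strong pulses the bound rises to $4\tau_0$. Both constants are sharp. We then derive a Lorentz-covariant equation of motion that attains the first bound in the limit of weak pulses. It balances energy and momentum exactly against the Larmor radiation and has no runaway solutions. We prove that it has solutions under an explicit bound on the field, of the order of the classical critical field. In weak, slowly varying fields the solution is unique within a natural class and reproduces the Landau-Lifshitz equation.

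\section{INTRODUCTION}

This paper addresses an old question of Classical Electrodynamics: how far can the motion of a point charge respect causality if it must also conserve energy and momentum? Consider a particle of charge $q$ and observed mass $m$, with worldline $z(\tau)$, 4-velocity $V$ and 4-acceleration $a$. An external field exerts on it the force $f^\mu=qF^{\mu\nu}V_\nu$. We use Gaussian units, $c=1$ and the signature $(-+++)$, and we put $\tau_0=2q^2/3m$, which is $6.3\times10^{-24}$\,s for the electron.

The Li\'enard-Wiechert field of the particle carries off 4-momentum at the Larmor rate\rf{1,2} $m\tau_0a^2V$. A particle that comes in with velocity $\Vin$ is therefore left with
\begin{equation}\label{balance}
\Pout=m\Vin+\int f\,d\tau-m\tau_0\int a^2V\,d\tau .
\end{equation}
For an electron, $\Pout$ must equal $m\Vout$. The Lorentz-Dirac equation\rf{3} (LDE),
\begin{equation}\label{LDE}
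\frac{d}{d\tau}\bigl[m(V-\tau_0a)\bigr]=f-m\tau_0a^2V ,
\end{equation}
meets this requirement once its runaway solutions are discarded. The acceleration is then an exponentially weighted mean of the force over the entire future\rf{4,5}. However, (\ref{balance}) does not imply (\ref{LDE}), as Dirac\rf{3} and Bhabha\rf{6} noted, and there has been a long search for a causal alternative.

De Souza\rf{7} proposed to remove the Schott term $m\tau_0\dot a$, to add a term cubic in the acceleration, and to read the self-field terms as averages. He concluded that causality and energy conservation then hold together. Other causal equations are those of Landau and Lifshitz\rf{8,9}, Mo and Papas\rf{10}, Ford and O'Connell\rf{11} and Caldirola\rf{12}. Bonnor\rf{13} paid for the radiation with rest mass. Aguirregabiria, Llosa and Molina\rf{14} allowed a more general particle momentum and reported a rectilinear law without pre-acceleration or runaways, in which the mass returns to its initial value. A causal and conservative dynamics of point charges is available in Bopp-Land\'e-Thomas-Podolsky electrodynamics\rf{15,16}, but there the field equations are changed and the field energy is indefinite.

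Two partial obstructions are known within Maxwell's theory. Yaghjian\rf{17} made the LDE causal by adding transition forces, and showed that for a renormalized point charge this particular repair violates energy-momentum conservation when the force is too large. In the linearized theory, causality limits the form factor of a radiating charge\rf{11,18}, and it limits the time advance of a scattered wave by the size of the scatterer\rf{19,20}. The linear arguments already point to the time $2\tau_0$, which is the low-frequency time advance in Thomson scattering. We know of no earlier sharp bound for arbitrary nonlinear, relativistic laws, and of no exactly conservative equation that attains one.

We supply both. In section II we derive from (\ref{balance}) alone the sharp lower bounds $2\tau_0$ and $4\tau_0$. In particular, strict causality is impossible even for arbitrarily weak fields, so the conclusion of reference 7 cannot stand as stated. In section III we show that a change of time variable turns the relativistic balance, exactly and in three dimensions, into the nonrelativistic one. This leads in section IV to the equation of motion
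\begin{equation}\label{announce}
m\,a^\mu(\tau)=\frac1{2\tau_0}\int_\tau^{\tau_+}f^\mu_\parallel(\tau')\,d\tau' .
\end{equation}
Here $f_\parallel(\tau')$ is the force, Fermi-Walker transported from $\tau'$ to $\tau$, and the interval $\tau_+-\tau$, defined there, is close to $2\tau_0$. Like the equation of reference 7, it has no Schott term, involves an average, and gives an inertia that depends on the acceleration. It also satisfies (\ref{balance}) exactly. Section V discusses its meaning and its limits, and the appendix proves the existence theorem stated in section IV.

\section{GEOMETRY OF PRE-ACCELERATION}

No equation of motion is assumed in this section. We call a motion \emph{conservative} if
\begin{itemize}
\item $V$ is locally absolutely continuous and has limits $\Vin$, $\Vout$ as $\tau\to-\infty,+\infty$;
\item the force vanishes outside a bounded interval, the smallest one being $[\tau_1,\tau_2]$;
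\item the vector $\Pout$ in (\ref{balance}) is finite, timelike and future directed, with mass at least $m$.
\end{itemize}
The last condition is weaker than $\Pout=m\Vout$. It allows the particle to be left excited or to emit other radiation. The \emph{onset} $\ton$ is the last instant up to which $V\equiv\Vin$, with $\ton=-\infty$ if there is none. The \emph{pre-acceleration time} is $\tau_1-\ton$.

A \emph{pulse} is a field $F=\varphi(x)F_0$, where $F_0$ is a constant antisymmetric tensor and $\varphi\ge0$ is continuous.

The 4-velocities form a hyperbolic space. The distance between $V$ and $V'$ is their relative rapidity, whose hyperbolic cosine is $-V\cdot V'$, and the curve $V(\tau)$ is traversed with speed $|a|=\sqrt{a^2}$. Put
\begin{equation}\label{Theta}
G(\chi)=\int_0^\chi\sqrt{\cosh r}\,dr,\qquad \Theta(\chi)=\frac{G(\chi)^2}{\cosh\chi-1}.
\end{equation}
The functions $G$ and $\sqrt{\cosh\chi-1}$ vanish at $0$. The ratio of their derivatives is $2\sqrt{\cosh\chi/(1+\cosh\chi)}$, which increases from $\sqrt2$ to $2$. Hence $\Theta$ increases strictly from $2$ to $4$ as $\chi$ runs over $(0,\infty)$.

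\medskip\noindent{\bf Theorem 1.} {\it Let a conservative motion receive from a pulse the impulse $J=\int f\,d\tau\ne0$. Then $J$ is spacelike, and there is an instant $\tau_*\in[\tau_1,\tau_2]$ at which the rapidity $\chi$ of $V$ relative to $\Vin$ satisfies $2m\sinh\chi\ge|J|$. Let $\Delta$ denote the increment between $\ton$ and $\tau_*$, and let $t,x$ be inertial coordinates in the rest frame of $\Vin$. Then}
\begin{equation}\label{bounds}
\Delta\tau\ge\Theta(\chi)\,\tau_0,\qquad
\Delta t\ge\frac{\tau_0}{2}\,\chi^2\coth^2\frac\chi2,\qquad
\Delta(t-x)>\tau_0 .
\end{equation}

\noindent{\it Proof.} We have $J=qF_0U$ with $U=\int_{\tau_1}^{\tau_2}\varphi V\,d\tau$. Since $F_0$ is antisymmetric,
$$0=J\cdot U=\int_{\tau_1}^{\tau_2}\varphi\;J\cdot V\,d\tau .$$
The weight $\varphi$ is nonnegative and not identically zero, so the continuous function $J\cdot V$ vanishes at some $\tau_*\in[\tau_1,\tau_2]$. Write $V_*=V(\tau_*)$. In the rest frame of $V_*$ the pulse does no net work, and $J$ is spacelike.

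By (\ref{balance}), $m\Vin+J$ is the sum of $\Pout$ and the radiated momentum, so its mass is at least $m$. In the frame of $V_*$ its energy is $m\cosh\chi$. Its spatial momentum is therefore at most $m\sinh\chi$, which gives $|J|\le2m\sinh\chi$. In particular $\chi>0$ and $\ton<\tau_*$. We may suppose that $\ton$ is finite.

Contracting (\ref{balance}) with $-V_*$ and using $-\Pout\cdot V_*\ge m$, we get
\begin{equation}\label{budget}
\tau_0\int_{\ton}^{\tau_*}a^2\,(-V\cdot V_*)\,d\tau\le\cosh\chi-1 .
\end{equation}
Let $r(\tau)$ be the rapidity of $V(\tau)$ relative to $\Vin$. It goes from $0$ to $\chi$, and $|\dot r|\le|a|$. The triangle inequality gives $-V\cdot V_*\ge\cosh(\chi-r)$. Let $\zeta$ be any quantity with $d\zeta/d\tau\ge h(r)$, where $h$ is positive and continuous. By the Cauchy-Schwarz inequality and (\ref{budget}),
\begin{equation}\label{CS}
\int_0^\chi\!\sqrt{h(r)\cosh(\chi-r)}\,dr\le\int_{\ton}^{\tau_*}\!|a|\sqrt{h(r)\cosh(\chi-r)}\,d\tau\le\sqrt{\frac{\Delta\zeta\,(\cosh\chi-1)}{\tau_0}} .
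\end{equation}

For $\zeta=\tau$ take $h=1$. The left side of (\ref{CS}) is then $G(\chi)$.

For $\zeta=t$ take $h=\cosh r$. Since $\cosh r\cosh(\chi-r)\ge\cosh^2(\chi/2)$, the left side is at least $\chi\cosh(\chi/2)$.

For $\zeta=t-x$ take $h=e^{-r}$. Since $e^{-r}\cosh(\chi-r)>\frac12e^{\chi-2r}$, the left side exceeds $\sqrt2\sinh(\chi/2)$.

With $\cosh\chi-1=2\sinh^2(\chi/2)$, these are the three bounds (\ref{bounds}). \hfill$\Box$

\medskip The first two examples below apply the theorem. The other two show that its constants $2$ and $4$ cannot be improved.

\begin{itemize}
\item{\bf Example 1: an electric pulse.} Let the charge be initially at rest. Apply a uniform field $E(t)\ge0$ along $x$ during $0\le t\le w$, with $I=|q|\int E\,dt>0$. Then $|J^1|=I$, and $J\cdot V_*=0$ gives $J^0=J^1v_x(\tau_*)$. So $|J|\ge I/\cosh\chi$, whence
$$\chi\ge\chi_I:=\tfrac12\arsinh(I/m).$$
The pulse lasts at most $w$ in proper time. Therefore
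\begin{equation}\label{capacitor}
\tau_1-\ton\ge\Theta(\chi_I)\,\tau_0-w>2\tau_0-w,\qquad
t(\ton)\le w-\frac{\tau_0}{8}\arsinh^2\frac Im .
\end{equation}
Every such pulse shorter than $2\tau_0$ is anticipated, however weak and smooth it is. As $I\to\infty$, the bound on the proper time tends to $4\tau_0-w$, and the lead in laboratory time grows without limit.

The conclusion for strong pulses survives even if the particle may consume its rest mass. Suppose only that $\Pout$ lies in the closed future cone. The same proof gives $|J|\le me^\chi$, so $\chi\to\infty$ with $I$. It also gives (\ref{budget}) with $\cosh\chi$ on the right, and $G(\chi)^2/\cosh\chi\to4$.

\item{\bf Example 2: a light pulse.} A linearly polarized plane wave with a nonzero profile $\varphi(t-x)\ge0$, supported in $0\le t-x\le w$, is a pulse with $J\neq0$. It solves the vacuum Maxwell equations. If $w\le\tau_0$, the third bound in (\ref{bounds}) shows that a charge at rest must start to move before the wave front reaches it.

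\item{\bf Example 3: the fastest motion.} Fix $\chi>0$, a 4-velocity $V_1$ and a unit vector $\xi$ orthogonal to $V_1$. Let $V=V_1\cosh\rho-\xi\sinh\rho$, where $\rho$ decreases from $\chi$ to $0$ according to
\begin{equation}\label{ramp}
\dot\rho=-\frac{\kappa}{\sqrt{\cosh\rho}},\qquad \kappa=\frac{\cosh\chi-1}{\tau_0\,G(\chi)} ,
\end{equation}
and let the motion be uniform before. The acceleration lasts $G/\kappa=\Theta(\chi)\tau_0$. The energy radiated in the frame of $V_1$ is $m\tau_0\kappa G=m(\cosh\chi-1)$. Using $\sinh\rho=\cosh\rho-e^{-\rho}$ in the radiated momentum, we find
$$m\Vin-m\tau_0\int a^2V\,d\tau=m(V_1-Q\xi),\qquad
Q=1-e^{-\chi}+\tau_0\kappa\int_0^\chi\frac{e^{-\rho}\,d\rho}{\sqrt{\cosh\rho}} .$$
Now keep $V=V_1$ and apply an electric pulse of impulse $mQ\xi$, as short as we please. Then $\Pout=mV_1$ exactly. So the first bound in (\ref{bounds}) is sharp for every $\chi$.

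\item{\bf Example 4: shortening a Lorentz-Dirac motion.} Since $\tau_0\kappa=\sqrt{(\cosh\chi-1)/\Theta}$, the number $Q$ tends to $0$ as $\chi\to0$ and to $\infty$ as $\chi\to\infty$. It therefore takes every positive value.

Consider any field confined to $0\le t\le t_1$, and any solution of the LDE that is uniform for $t>t_1$. Let $V_1,a_1$ be its velocity and acceleration at $t=0$. Choose $\chi$ and $\xi$ with $Q\xi=\tau_0a_1$, and replace the part $t<0$ of the worldline by the motion (\ref{ramp}), or by a straight line if $a_1=0$. By (\ref{LDE}), the new worldline satisfies (\ref{balance}) with $\Pout=m\Vout$ and its own $\Vin$. It starts to accelerate less than $4\tau_0$ of proper time before the field is switched on, however strong the field is.
\end{itemize}

\section{THE BOUND MOMENTUM}

Examples 3 and 4 are individual motions. To obtain a law we follow the momentum that remains with the particle,
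\begin{equation}\label{P}
P(\tau)=m\Vin+\int_{-\infty}^\tau\bigl(f-m\tau_0a^2V\bigr)\,d\tau' .
\end{equation}
Let $n_1,n_2,n_3$ be a Fermi-Walker transported triad orthogonal to $V$, so that
\begin{equation}\label{FW}
\dot V=a_in_i,\qquad \dot n_i=a_iV .
\end{equation}
Boldface letters denote triples of components in this triad. Without loss of generality, write
\begin{equation}\label{Ns}
P=m\,(NV-s_in_i).
\end{equation}
Thus $mN$ is the bound energy in the rest frame, and $-m\bs$ is the bound momentum there. General momenta of this kind were used in references 6 and 14. By (\ref{FW}), $\dot P/m=(\dot N-\ba\cdot\bs)V+(Na_i-\dot s_i)n_i$. Hence the local balance $\dot P=f-m\tau_0a^2V$ is equivalent to
\begin{equation}\label{rest}
\dot\bs=N\ba-\frac{\bff}m,\qquad \dot N=\ba\cdot\bs-\tau_0|\ba|^2 .
\end{equation}
The LDE is the choice $N=1$, $\bs=\tau_0\ba$. Its solutions without runaway satisfy
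\begin{equation}\label{LDint}
m\,\ba(\tau)=\int_0^\infty e^{-y}\,\bff(\tau+\tau_0y)\,dy .
\end{equation}

Suppose that $N>0$. We introduce a new time $\sigma$ and the accumulated impulse per unit mass $\bb$ by
\begin{equation}\label{sigma}
d\sigma=N\,d\tau=-\frac{P\cdot dz}{m},\qquad d\bb=\frac{\bff}{m}\,d\tau ,
\end{equation}
with $\bb=0$ before the force acts. From now on a prime on a function denotes $d/d\sigma$, and $\ell=2\tau_0$. Equations (\ref{rest}) become
\begin{equation}\label{linear}
\bs'=\ba-\bb',\qquad (N^2)'=2\,\ba\cdot\bs-\ell\,|\ba|^2 .
\end{equation}
The factor $N$ has disappeared from the right sides. What remains is a linear momentum balance and a quadratic energy balance, as for a nonrelativistic charge. No approximation has been made.

Consider a conservative motion with $N>0$. Let the force act during $0\le\sigma\le W$, with $\bb(W)=\bbe\ne0$, and let the motion be uniform for $\sigma\le-T$, where $T\ge0$. Integration of (\ref{linear}) gives $\bs+\bb=\int_{-T}^\sigma\ba\,d\sigma$ and then, at $\sigma=W$,
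$$N^2-|\bs|^2-1=\int_{-T}^W\bigl[\,2\,\ba\cdot(\bbe-\bb)-\ell|\ba|^2\,\bigr]d\sigma-|\bbe|^2 .$$
The left side is nonnegative. Indeed, at that instant $P$ is the sum of $\Pout$ and the momentum radiated later, so its mass is at least $m$. Completing the square, we obtain
\begin{equation}\label{square}
(T-\ell)\,|\bbe|^2+\int_0^W|\bbe-\bb|^2\,d\sigma\;\ge\;\int_{-T}^W\bigl|\ell\ba-(\bbe-\bb)\bigr|^2d\sigma .
\end{equation}

For an instantaneous impulse we have $W=0$, with $\bb$ and $\bs$ jumping while $V$ and $N$ stay continuous. Then (\ref{square}) says that $T\ge\ell$. If $T=\ell$, it forces $\ba=\bbe/\ell$ on $(-\ell,0)$. The mass of $P$ after the impulse is then exactly $m$, so nothing more can be radiated and $\ba=0$ for $\sigma>0$. The response with the least anticipation in $\sigma$ is therefore unique.

\section{THE EXTREMAL EQUATION OF MOTION}

We now superpose these responses. This gives the only convolution relation between $\ba$ and $d\bb$ that can be conservative while looking no more than $\ell$ ahead. Call $[\sigma,\sigma+\ell]$ the \emph{window} at $\sigma$, and let $\langle\cdot\rangle$ be the mean over it with respect to $\sigma$. The equation of motion is
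\begin{equation}\label{eom}
\ba(\sigma)=\frac{\bb(\sigma+\ell)-\bb(\sigma)}{\ell},\qquad
N(\sigma)=\sqrt{1-\bigl\langle\,|\bb-\langle\bb\rangle|^2\bigr\rangle}\, ,
\end{equation}
together with (\ref{FW}) and (\ref{sigma}). It is (\ref{announce}), with $\tau_+$ fixed by $\int_\tau^{\tau_+}N\,d\tau'=2\tau_0$. It does not depend on the choice of the triad or on the origins of $\sigma$ and $\bb$, so it is Poincar\'e covariant. It contains no constant other than $q$ and $m$.

To write it as a closed system, let $\Lambda$ be the Lorentz matrix with columns $V,n_1,n_2,n_3$. Let $A(\ba)$ be the boost generator whose nonzero entries are $A_{0i}=A_{i0}=a_i$, and put $\Phi_i(z,\Lambda)=(q/m)F_{\mu\nu}(z)\,n_i^\mu V^\nu$. Then
\begin{equation}\label{system}
z'=\frac VN,\qquad \Lambda'=\frac{\Lambda A(\ba)}N,\qquad \bb'=\frac{\Phi(z,\Lambda)}N .
\end{equation}
A \emph{solution} is a $C^1$ solution of (\ref{eom}) and (\ref{system}) for all real $\sigma$, with $N>0$.

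\begin{center}
The balance of energy and momentum
\end{center}

The energy balance is quadratic, so we must check that it survives the superposition.

\medskip\noindent{\bf Theorem 2.} {\it Let $F$ be continuous. Along every solution, the momentum (\ref{Ns}) with $\bs=\langle\bb\rangle-\bb$ obeys
\begin{equation}\label{local}
\frac{dP}{d\tau}=f-m\tau_0a^2V .
\end{equation}
Suppose also that $F$ vanishes outside $0\le t\le t_1$. Then every solution is exactly uniform until one window before the force first acts, and again from the instant when the force ceases. It satisfies (\ref{balance}) with $\Pout=m\Vout$.}

\medskip\noindent{\it Proof.} Write $\bb_+=\bb(\sigma+\ell)$. We have $\langle\bb\rangle'=(\bb_+-\bb)/\ell=\ba$, which gives the first equation in (\ref{linear}). Next, $1-N^2=\langle|\bb|^2\rangle-|\langle\bb\rangle|^2$, so
$$-(N^2)'=\frac{|\bb_+|^2-|\bb|^2}{\ell}-2\langle\bb\rangle\cdot\ba
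=\ba\cdot\bigl(\bb_++\bb-2\langle\bb\rangle\bigr)=\ba\cdot(\ell\ba-2\bs).$$
This is the second equation in (\ref{linear}), and (\ref{local}) follows.

Since $t'=V^0/N\ge1$, the worldline crosses the slab $0\le t\le t_1$ in a bounded interval of $\sigma$. Whenever the force vanishes throughout the window, $\bb$ is constant there, and so $\ba=\bs=0$, $N=1$ and $P=mV$. This proves the uniformity. Integrating (\ref{local}) gives the last assertion. \hfill$\Box$

\medskip In particular there are no runaway solutions, and no asymptotic condition has to be imposed to exclude them.

\begin{center}
Solutions in a given field
\end{center}

Let $F$ be bounded and continuous and vanish outside $0\le t\le t_1$. Prescribe the incoming straight worldline, and define
\begin{equation}\label{data}
\omega(t)=\frac{|q|}m\sup_{\vec x}\bigl(|\vec E|+|\vec B|\bigr),\qquad
\delta=\sup_t\int_t^{t+7\Gamma\tau_0}\omega(t')\,dt' .
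\end{equation}
Here $\Gamma$ is any number such that
$$\Gamma\ge\Vin^0+\frac{|q|}m\int\sup_{\vec x}|\vec E|\,dt ,$$
so it bounds the Lorentz factor that a test charge could reach. We call a solution \emph{moderate} if the total variation of $\bb$ on every window is at most $1/2$.

\medskip\noindent{\bf Theorem 3.} {\it (a) If $\delta\le1/2$, there is a moderate solution with the prescribed incoming line. Its pre-acceleration time is at most
\begin{equation}\label{upper}
\frac{2\tau_0}{\sqrt{1-\delta^2/4}}<2.07\,\tau_0 .
\end{equation}

(b) There is a constant $K$, depending only on $\Gamma$, with the following property. Let $F$ be $C^1$, with $\omega\le\Omega$ and $|q\,\partial F|/m\le\Omega^2$, and let $\varepsilon:=K\Omega\tau_0\le1/3$. Then there is exactly one moderate solution with the prescribed incoming line. Let a second field $\tilde F$ obey the same bounds and coincide with $F$ for $t<t_2$. If its solution, with the same incoming data, reaches $t=t_2$ at $\sigma=\sigma_2$, then
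\begin{equation}\label{influence}
|\ba(\sigma)-\tilde\ba(\sigma)|\le K\Omega\;\varepsilon^{(\sigma_2-\sigma)/\ell-1}.
\end{equation}

(c) If moreover $F$ is $C^2$, with $|q\,\partial^2F|/m\le\Omega^3$, then
\begin{equation}\label{LL}
ma^\mu=f^\mu+\tau_0\bigl(\delta^\mu_\alpha+V^\mu V_\alpha\bigr)\Bigl(qV^\lambda\partial_\lambda F^{\alpha\nu}V_\nu+\frac qmF^{\alpha\nu}f_\nu\Bigr)+O(m\Omega^3\tau_0^2).
\end{equation}
The error is uniform along the worldline, with a constant depending only on $\Gamma$.}

\medskip The proof is in the appendix. Without its error term, (\ref{LL}) is the Landau-Lifshitz equation.

Part (a) puts no condition on derivatives of the field, so it covers arbitrarily short pulses. For the pulse of Example 1 we have $\delta\le I/m$. If $I\le m/2$, then (\ref{capacitor}) and (\ref{upper}) give
\begin{equation}\label{twosided}
2\tau_0-w<\tau_1-\ton\le\frac{2\tau_0}{\sqrt{1-I^2/4m^2}} .
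\end{equation}
The lower bound holds for every conservative law, and the upper bound holds for (\ref{eom}). They meet as $w$ and $I$ tend to zero. In this sense (\ref{eom}) has the least possible pre-acceleration.

The condition $\delta\le1/2$ also holds whenever $\Gamma(|\vec E|+|\vec B|)\le3m^2/28|q|^3$. For the electron this is about fourteen times the Schwinger field, which is already beyond the range of a classical description.

\section{THE MEANING OF THE TIME $2\tau_0$}

Causality and the conservation laws are incompatible for a point source of Maxwell's field, and the preceding sections measure the size of the conflict. We list some consequences, and the limits of what has been proved.

\begin{enumerate}
\item Theorem 1 assumes neither locality, linearity nor covariance of the law of motion. No causal law, including those of references 7--12 and 14, can satisfy (\ref{balance}) for all short pulses while leaving the particle with its original mass. Reading the self-field terms as averages does not help, as long as the charge has a worldline and radiates the Larmor momentum. Such laws may still be excellent approximations, or describe extended charges, whose radiation is different.

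\item By (\ref{sigma}), $m\sigma$ is the action $-\int P\cdot dz$. One window therefore corresponds to the action $4q^2/3c$, independently of the mass. Measured in this way, (\ref{eom}) is exactly optimal, among motions with $N>0$, for every instantaneous impulse with $\beta=|\bbe|<2$. When a fraction $y$ of the window lies beyond the impulse, $N^2=1-\beta^2y(1-y)$. The pre-acceleration thus lasts a proper time $(4\tau_0/\beta)\artanh(\beta/2)$.

\item The interval $2\tau_0$ also appears in Caldirola's equation\rf{12}. In linearized form, that equation sets the force equal to the mean of $m\ba$ over the preceding interval. Equation (\ref{eom}) sets $m\ba$ equal to the mean of the force over the following one.

\item For hyperbolic motion we have $\bb=\ba\sigma$ up to a constant, and (\ref{eom}) gives
$$m\sqrt{1-\tau_0^2a^2/3}\;a^\mu=f^\mu .$$
The inertia is lowered by $m\tau_0^2a^2/6$ at leading order. A cubic term of the same sign was attributed in reference 7 to a non-Minkowskian metric on the worldline. Here it arises in flat spacetime, with a definite coefficient. The formula also shows that such motions exist only for $|f|\le\sqrt3\,m/2\tau_0$, so the equation itself has a limiting field strength.

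\item For a weak wave of angular frequency $\nu$, the linearized equation multiplies the Thomson cross section by $\sin^2(\nu\tau_0)/(\nu\tau_0)^2$. The LDE multiplies it by $1/(1+\nu^2\tau_0^2)$. The two first differ at order $\tau_0^2$.

\item Inside a field, the force within one window depends on the position and velocity there, and these depend on the next window. An influence can therefore pass backwards through overlapping windows. By (\ref{influence}), it loses a factor $\varepsilon$ for each window, and $\varepsilon$ tends to zero with the field. In (\ref{LDint}) the corresponding factor is $e^{-2}$, however weak the field is.

\item We have kept Maxwell's field and the renormalized mass, and we make no claim about the singularity of the field at the charge. We have imposed the conservation of energy and momentum only. The lower bounds remain true if the conservation of angular momentum is added, but we do not claim that (\ref{eom}) conserves it exactly.
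\end{enumerate}

\section{APPENDIX}

We prove Theorem 3.

\medskip\noindent{\bf Preliminary bounds.} Suppose that $\bb$ has total variation at most $d\le1/2$ on every window. Its values on a window lie within $d/2$ of one point, so
\begin{equation}\label{Nbound}
N\ge\sqrt{1-d^2/4}>0.96,\qquad|\bs|\le\tfrac12 .
\end{equation}
Wherever (\ref{local}) has held since the remote past, its time component gives $P^0\le m\Gamma$. On the other hand, (\ref{Ns}) gives $P^0\ge mV^0(N-|\bs|)$. Hence
\begin{equation}\label{gamma}
V^0\le\Gamma/0.46<\tfrac52\Gamma .
\end{equation}
This applies in particular to every moderate solution. Finally, the invariant norm of $f$ is at most the norm of its spatial part, so
\begin{equation}\label{Phi}
|\Phi|\le V^0\,\omega(t).
\end{equation}

\medskip\noindent{\bf Part (a).} Put $L=7\Gamma\tau_0$. Let ${\cal K}$ be the set of functions $\bb:\mathbb R\to\mathbb R^3$ such that
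\begin{itemize}
\item $\bb$ vanishes for $\sigma\le\ell$ and is constant for $\sigma\ge L+t_1$;
\item $\bb$ is Lipschitz with constant $4\Gamma\sup\omega$;
\item the total variation of $\bb$ on every window is at most $\delta$.
\end{itemize}
This set is nonempty and convex. It is compact in the uniform norm, by the Arzel\`a-Ascoli theorem and the lower semicontinuity of the variation.

For $\bb\in{\cal K}$ define $\ba$ and $N$ by (\ref{eom}). Then (\ref{Nbound}) holds with $d=\delta$, and $\ba=0$, $N=1$ for $\sigma\le0$. Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ below $5\Gamma/2$ and to $0$ above $3\Gamma$. Solve
$$z'=V/N,\qquad\Lambda'=\psi(V^0)\,\Lambda A(\ba)/N .$$
The initial point $z(0)$ is the point of the incoming line with $t=-L$, and $\Lambda(0)$ is a fixed frame with first column $\Vin$. The matrix $\Lambda$ stays in the compact set of Lorentz matrices with $1\le V^0\le3\Gamma$, so the solution is global. Moreover $1\le t'<7\Gamma/2$, and a window lasts less than $L$ in laboratory time.

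Define
$$({\cal T}\bb)(\sigma)=\int_{-\infty}^\sigma\frac{\Phi(z,\Lambda)}N\,d\sigma' .$$
By (\ref{Phi}), $|({\cal T}\bb)'|\le\omega(t)\,t'$. This gives the Lipschitz bound and, by (\ref{data}), the bound on the variation. Also $t<0$ for $\sigma\le\ell$, and $t\ge t_1$ for $\sigma\ge L+t_1$. Thus ${\cal T}$ maps ${\cal K}$ into itself.

Uniform convergence of $\bb$ implies that of $\ba$ and $N$, and hence that of $z$ and $\Lambda$ on $[0,L+t_1]$. Since $F$ is continuous, ${\cal T}$ is continuous. By Schauder's theorem it has a fixed point.

As long as $V^0\le5\Gamma/2$, the fixed point satisfies (\ref{system}). The computation in the proof of Theorem 2 then gives (\ref{local}), and so (\ref{gamma}). Hence $V^0$ never reaches $5\Gamma/2$, and $\psi=1$ throughout. We have obtained a moderate solution. Its onset precedes the force by at most $\ell$ in $\sigma$, and $d\tau=d\sigma/N$. So (\ref{Nbound}) gives (\ref{upper}).

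\medskip\noindent{\bf Part (b).} We take $K\ge5\Gamma$. Then $\delta\le7\Gamma\Omega\tau_0<1/2$, and (a) applies. Below, $C$ and $C_1$ denote constants depending only on $\Gamma$.

Consider moderate solutions for $F$ and $\tilde F$. Give them the same incoming triad, and put $\sigma=0$ at $t=-L$. By (\ref{Nbound}) and (\ref{gamma}) no force acts for $\sigma\le\ell$, so both coincide with the incoming line for $\sigma\le0$. The entries of $\Lambda$ are bounded by $C$. With $\bg=\bb'$ we have $|\bg|\le C\Omega$ and $|\ba|\le C\Omega$.

Let $D$ denote the difference between the two solutions. Define $\lambda$ by $e^{\lambda\ell}=1/\varepsilon$, so that $\lambda\ell>1$, and put
$$\|h\|=\sup_\sigma e^{-\lambda\sigma}|h(\sigma)| .$$
All the differences vanish for $\sigma\le0$ and grow at most linearly, so their norms are finite. For such functions $\|h\|\le\|h'\|/\lambda\le\ell\|h'\|$.

We have $\ba=\langle\bg\rangle$. Also, $1-N^2$ is the mean square of $\bb-\langle\bb\rangle$, which is linear in $\bg$ and bounded by $\ell$ times the supremum of $|\bg|$ on the window. Therefore
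$$\|D\ba\|\le\varepsilon^{-1}\|D\bg\|,\qquad\|DN\|\le C\Omega\ell^2\varepsilon^{-1}\|D\bg\| .$$
The first two equations in (\ref{system}) give
$$\|D\Lambda\|\le C\ell\bigl(\Omega\|D\Lambda\|+\|D\ba\|+\Omega\|DN\|\bigr),\qquad
\|Dz\|\le C\ell\bigl(\|D\Lambda\|+\|DN\|\bigr).$$
Since $\Omega\ell\le2/(3K)$, for $K$ large the first term on the right can be absorbed. This leaves
$$\|D\Lambda\|\le C\ell\varepsilon^{-1}\|D\bg\|,\qquad\|Dz\|\le C\ell^2\varepsilon^{-1}\|D\bg\| .$$

Along the second solution, $\Phi-\tilde\Phi$ vanishes for $\sigma<\sigma_2$ and is bounded by $C\Omega$. The third equation in (\ref{system}) now gives
\begin{align*}
\|D\bg\|&\le C\bigl(\Omega^2\|Dz\|+\Omega\|D\Lambda\|+\Omega\|DN\|\bigr)+C\Omega e^{-\lambda\sigma_2}\\
&\le C_1\Omega\ell\,\varepsilon^{-1}\|D\bg\|+C_1\Omega e^{-\lambda\sigma_2}.
\end{align*}
Here $\Omega\ell/\varepsilon=2/K$. For $K\ge4C_1$ we conclude that $\|D\bg\|\le K\Omega e^{-\lambda\sigma_2}$, which gives (\ref{influence}). If $\tilde F=F$, the last term is absent and all the differences vanish. This proves uniqueness.

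\medskip\noindent{\bf Part (c).} By (\ref{FW}) and the antisymmetry of $F$,
$$\frac{d\Phi_i}{d\tau}=\frac qm\,n_i^\mu\bigl(V^\lambda\partial_\lambda F_{\mu\nu}V^\nu+F_{\mu\nu}a^\nu\bigr).$$
Let $\Psi_i(z,\Lambda)$ be this expression with $a$ replaced by $f/m$. Along the solution,
$$|\Phi|\le C\Omega,\qquad|\Phi'|+|\Psi|\le C\Omega^2,\qquad|\Psi'|\le C\Omega^3,\qquad1-N\le C\Omega^2\ell^2 .$$
It follows that
$$\ba=\langle\Phi/N\rangle=\langle\Phi\rangle+O(\Omega^3\ell^2).$$
In particular $\ba=\Phi+O(\Omega^2\ell)$, and hence $\Phi'=\Psi+O(\Omega^3\ell)$. Since $\Psi$ varies by $O(\Omega^3\ell)$ on a window, we get $\langle\Phi\rangle=\Phi+\frac\ell2\Psi+O(\Omega^3\ell^2)$. Therefore
$$\ba=\Phi+\tau_0\Psi+O(\Omega^3\tau_0^2).$$
Multiplying the $i$th component by $mn_i^\mu$ and summing over $i$ gives (\ref{LL}). \hfill$\Box$

\end{document}
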